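\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}

\title{Spheres with infinite cop number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos refuted two conjectures of Mohar on the game of Cops and
Robber by showing that $\BS^3$ carries a geodesic metric with infinite cop
number. We give a short, elementary proof. The metric is given by one
formula, which adds a network of fast roads to the round sphere, and the
robber escapes by the girth argument of Aigner and Fromme. The same strategy
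yields triangulated spheres with arbitrarily large cop number.
\end{abstract}

\section{Introduction}

The number of cops needed to catch a robber on a graph reflects the structure
of the graph. Aigner and Fromme \cite{AF} showed that three cops are enough on
a planar graph, whereas a graph of girth at least 5 needs at least as many cops
as its minimum degree. The book \cite{BN} describes the theory that followed.

Mohar \cite{MohMin,MohGam} carried the game over to compact geodesic metric
spaces, called \emph{game spaces}. The \emph{cop number} $c(X)$ of such a space
is the least number of cops that can force their distance to the robber to
become arbitrarily small; the rules are in Section~\ref{sec game}. He proved
that the cop number of a surface is bounded in terms of its genus, and made the
following two conjectures.

\begin{conjecture}[\cite{MohGam}]\label{conj fin}
The cop number of a game space is never infinite.
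\end{conjecture}

\begin{conjecture}[\cite{MohGam}]\label{conj hom}
A simplicial pseudomanifold of dimension $n$ with Betti numbers
$r_1,\dots,r_n$ has cop number $O(n\sqrt{r_1+\dots+r_n})$.
\end{conjecture}

The main result of Georgakopoulos \cite{Geo} disproves both at once.

\begin{theorem}[\cite{Geo}]\label{thm main}
For every $n\ge3$ there is a game space $X$ homeomorphic to $\BS^n$ with
$c(X)=\infty$. Moreover, the robber can beat any given number of cops on $X$
using a constant agility function.
\end{theorem}

He also showed that Conjecture~\ref{conj hom} fails even if all simplices are
required to be regular. We will prove this in the following form.

\begin{theorem}[cf.\ \cite{Geo}]\label{thm simp}
For every $n\ge3$ and $k\ge1$ there is a triangulation of $\BS^n$ on which,
with the simplicial metric, the robber beats $k$ cops using a constant agility
function.
\end{theorem}

The proof in \cite{Geo} starts with a surface of large cop number and grows a
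sphere around it, one cell at a time. Each cell is metrized as a tall `hat', and
a case analysis of a game with auxiliary cops shows that hats do not help the
pursuers. To reach infinite cop number, a sequence of the resulting spaces is
strung along a circle and the remaining holes are filled with further hats.

We begin instead with the round sphere, so there is no topology to construct.
We draw some graphs in it, and let the players travel along them at least eight
times faster than elsewhere. A single inequality then shows that a cop, wherever
he is, can block only one of the roads out of the robber's vertex. The proof of
Theorem~\ref{thm main} is contained in Sections \ref{sec def}--\ref{sec proof},
and relies on no earlier result about the game. Theorem~\ref{thm simp} is
proved in Section~\ref{sec simp}.

Several ingredients are borrowed. Our network of roads is a bouquet of shrinking
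graphs, which is the first counterexample of \cite{Geo}. The idea of recording a
cop by a projection and a height comes from the same paper. The robber's strategy
is that of \cite{AF}, and formula \eqref{short} below is a classical device for
extending metrics, see Bing \cite{Bing}.

\section{Definitions}\label{sec def}

\subsection{Metric spaces}

A metric is \emph{geodesic} if any two points are joined by a path whose length
equals their distance. We write $|\cdot|$ for the Euclidean norm.

Let $(X,\rho)$ be a compact metric space, let $R\subseteq X$ be closed and
non-empty, and let $\delta$ be a pseudometric on $R$ with $\delta\le\rho$.
Thinking of $R$ as a network of roads with travel times $\delta$, we define
\begin{equation}\label{short}
\rho_\delta(x,y):=\min\Big\{\rho(x,y),\
\min_{a,b\in R}\big(\rho(x,a)+\delta(a,b)+\rho(b,y)\big)\Big\}.
\end{equation}
The inner minimum exists by compactness. Note that $\rho_\delta\le\rho$ on $X$,
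and $\rho_\delta\le\delta$ on $R$.

\begin{observation}\label{obs}
The function $\rho_\delta$ is a pseudometric. If $\rho$ and $\delta$ are
geodesic metrics, then $(X,\rho_\delta)$ is a game space homeomorphic to
$(X,\rho)$.
\end{observation}

\begin{proof}
Two successive road trips $x,a,b,y$ and $y,a',b',z$ can be merged at no extra
cost, because
$\delta(a,b')\le\delta(a,b)+\rho(b,y)+\rho(y,a')+\delta(a',b')$.
Together with the triangle inequality for $\rho$, this gives the triangle
inequality for $\rho_\delta$.

If $\delta$ is a metric then so is $\rho_\delta$, as the minimum is attained.
The identity $(X,\rho)\to(X,\rho_\delta)$ is then a continuous bijection from a
compact space to a Hausdorff space, hence a homeomorphism. If $\rho$ and $\delta$
are geodesic, then an optimal route in \eqref{short} is traced by at most three
of their geodesics, and these form a path of $\rho_\delta$-length at most
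$\rho_\delta(x,y)$.
\end{proof}

\subsection{Graphs}

Call a finite connected simple graph \emph{$k$-rich} if it has girth at least 5
and all its degrees exceed $k$. Such graphs exist for every $k$: take a prime
$p>k$, and a component of the incidence graph of the points and the non-vertical
lines of $\mathbb F_p^2$. This graph is $p$-regular and bipartite, and it has no
4-cycle because two points lie on at most one line.

To give a graph $G$ \emph{edge length} $t$ means to regard each edge as an
interval of length $t$. We write $d_G$ for the resulting path metric.

\subsection{The game}\label{sec game}

The game with $k$ cops on a game space $(X,d)$ runs as follows \cite{MohGam}.
The robber chooses everybody's starting point, and an \emph{agility function}
$\tau\colon\mathbb N\to\R_+$ with $\sum_m\tau(m)=\infty$. In round $m$ he
moves a distance of at most $\tau(m)$. Having seen this move, each cop then moves
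a distance of at most $\tau(m)$. The robber \emph{wins} if there is an
$\varepsilon>0$ such that all cops are at distance at least $\varepsilon$ from
him at the start and after every round. Otherwise the cops win. The cop number
$c(X)$ is the least $k$ for which the cops can force a win, or $\infty$ if there
is no such $k$.

\section{The counterexample}\label{sec ex}

Both of our constructions rest on the following criterion. It says that the
robber can survive on a rich graph if travel away from the roads is slow enough.

\begin{theorem}\label{thm esc}
Let $R$ be a closed subset of a compact metric space $(X,\rho)$, and let $G$ be
a $k$-rich graph with edge length $t$ whose vertices are points of $R$. Let
$q\colon R\to G$ be a map fixing the vertices, and put
$\delta(a,b):=d_G(q(a),q(b))$. Suppose that $(X,d)$ is a game space, and that
\begin{enumerate}
\item[\rm(i)] $\delta\le\rho/8$ on $R$;
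\item[\rm(ii)] $d\ge\rho_\delta$ on $X$;
\item[\rm(iii)] $d(u,v)\le t$ for every edge $uv$ of $G$.
\end{enumerate}
Then the robber beats $k$ cops on $(X,d)$ with agility $\tau\equiv t$.
\end{theorem}

We postpone the proof to Section~\ref{sec proof}, and first deduce the main
result.

\begin{proof}[Proof of Theorem~\ref{thm main}]
The sets $W_k:=\{x\in\R^3\mid kx_1<x_2<(k+1)x_1\}$, $k\ge1$, are pairwise
disjoint open convex cones. For each $k$, draw a $k$-rich graph $G_k$ with
straight edges, placing one vertex at $0$ and the others in $W_k$ within distance
$1/k$ of $0$. We choose the vertices with no four coplanar, so that edges meet
only at common ends. The union $R:=\bigcup_kG_k$ is compact, and distinct $G_k$
meet only at $0$.

Parametrize the edges of $G_k$ linearly, and give $G_k$ an edge length $t_k>0$
so small that
\begin{equation}\label{small}
d_{G_k}(a,b)\le\tfrac18|a-b|
\quad\text{and}\quad
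d_{G_k}(a,0)\le\tfrac1{16}\dist(a,\R^3\setminus W_k)
\end{equation}
for all $a,b\in G_k$. The first inequality can be achieved because there are
finitely many edges, and any two of them either are a positive distance apart
or meet at a positive angle. The second can then be achieved because
$\dist(a,\R^3\setminus W_k)/|a|$ is bounded away from zero on
$G_k\setminus\{0\}$: it is continuous, positive, and constant along each edge
at $0$.

Let $d_R$ be the geodesic metric on $R$ obtained by joining the spaces
$(G_k,d_{G_k})$ at $0$. If $a\in G_j$ and $b\in G_k$ with $j\ne k$, then
$b\notin W_j$ and $a\notin W_k$, so \eqref{small} gives
$d_R(a,b)=d_{G_j}(a,0)+d_{G_k}(0,b)\le\frac18|a-b|$. Hence
$d_R(a,b)\le\frac18|a-b|$ for all $a,b\in R$.

Now let $\rho$ be the round metric on $\BS^n$. View $R$ as a subset of the unit
ball of $\R^n$, and lift it vertically to the upper hemisphere. This does not
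decrease distances, so $d_R\le\rho/8$ on $R$. Our metric is
\[
d:=\rho_{d_R}.
\]
By Observation~\ref{obs}, $(\BS^n,d)$ is a game space homeomorphic to $\BS^n$.

Given $k$, let $q\colon R\to G_k$ fix $G_k$ and send the rest of $R$ to $0$.
Then $\delta(a,b):=d_{G_k}(q(a),q(b))$ satisfies $\delta\le d_R$, which implies
(i) and (ii). Condition (iii) holds because $d\le d_R$ on $R$. By
Theorem~\ref{thm esc}, the robber beats $k$ cops with agility $\tau\equiv t_k$.
\end{proof}

\noindent{\bf Remark.}
By \eqref{short}, $d$ agrees locally with the round metric outside $R$, and
$\rho-\diam_\rho(R)\le d\le\rho$. As $R$ can be drawn arbitrarily small, the
round metric is a uniform limit of metrics with infinite cop number. The proof
works in any compact connected Riemannian manifold of dimension at least 3, by
drawing $R$ in a bi-Lipschitz chart.

\section{Proof of Theorem~\ref{thm esc}}\label{sec proof}

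For each $x\in X$ choose a point $\bar x\in R$ that is $\rho$-nearest to $x$.
We need no continuity in this choice. The robber measures the distance from a
cop at $x$ to a point $p\in G$ by
\[
D(x,p):=d_G(q(\bar x),p)+\tfrac12\rho(x,\bar x).
\]
For $a\in R$ we have $\rho(x,\bar x)\le\rho(x,a)$, hence
$\rho(\bar x,a)\le2\rho(x,a)$, and so (i) gives
\begin{equation}\label{near}
D(x,q(a))\le\tfrac28\rho(x,a)+\tfrac12\rho(x,a)=\tfrac34\rho(x,a).
\end{equation}

We claim that for all $x,y\in X$ and $p\in G$,
\begin{equation}\label{key}
D(x,p)\le\max\big\{d(x,y)+D(y,p),\ \tfrac34d(x,y)+\tfrac32D(y,p)\big\}.
\end{equation}
Indeed, by (ii), either $d(x,y)\ge\rho(x,a)+\delta(a,b)+\rho(b,y)$ for some
$a,b\in R$, or $d(x,y)\ge\rho(x,y)$. In the first case, the triangle inequality
in $G$ and \eqref{near} yield
\[
D(x,p)\le D(x,q(a))+\delta(a,b)+D(y,q(b))+D(y,p)\le d(x,y)+D(y,p).
\]
In the second case, \eqref{near} with $a=\bar y$ yields
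\[
D(x,p)\le\tfrac34\big(\rho(x,y)+\rho(y,\bar y)\big)+d_G(q(\bar y),p)
\le\tfrac34d(x,y)+\tfrac32D(y,p).
\]
This proves \eqref{key}.

Say that $x\in X$ \emph{touches} a vertex $v$ if $D(x,v)<t/2$, and that $x$
\emph{blocks} $v$ if $D(x,v)<3t/2$. Three facts follow.

\begin{enumerate}
\item[(A)] \emph{If $x$ does not touch $v$, then $d(x,v)\ge t/2$.}

Since $D(v,v)=0$, taking $y=p=v$ in \eqref{key} gives $D(x,v)\le d(x,v)$.

\item[(B)] \emph{If $x$ does not block $v$ and $d(x,y)\le t$, then $y$ does not
touch $v$.}

Otherwise both terms on the right of \eqref{key}, with $p=v$, would be less
than $3t/2$.

\item[(C)] \emph{If $x$ does not touch a vertex $r$, then $x$ blocks at most one
neighbour of $r$.}

Suppose that $x$ blocks two neighbours $u,v$ of $r$. Take shortest paths in $G$
from $q(\bar x)$ to $u$ and to $v$; each is shorter than $3t/2$. If both avoided
$r$, then together with the edges $ur$ and $rv$ they would contain a cycle
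shorter than $5t$, contradicting the girth assumption. So one of them, say the
path to $u$, passes through $r$. But then $D(x,r)=D(x,u)-t<t/2$.
\end{enumerate}

The robber starts at a vertex and puts all the cops on a neighbouring vertex, so
that no cop touches his position. He maintains this property as follows. Suppose
that it holds at the start of a round, with the robber at $r$. By (C) the cops
block at most $k$ neighbours of $r$, so some neighbour $v$ is not blocked. The
robber moves to $v$, as (iii) allows. By (B), no cop touches $v$ at the end of
the round. Thus, by (A), every round ends with all cops at distance at least
$t/2$ from the robber.\qed

\section{A simplicial counterexample}\label{sec simp}

Let $K$ be a finite connected simplicial complex. Give each simplex $\sigma$ the
Euclidean metric $d_\sigma$ in which it is regular with unit edges. The
\emph{simplicial metric} of $K$ is the induced length metric, that is, the
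largest pseudometric that is at most $d_\sigma$ on every $\sigma$. It makes $K$ a
game space with its usual topology \cite[Chapter~I.7]{BH}.

To prove Theorem~\ref{thm simp} we triangulate the sphere very finely, which slows
the cops down, except that the star of each vertex of a rich graph remains a
single cone, which can be crossed quickly.

\begin{proof}[Proof of Theorem~\ref{thm simp}]
Let $H:=\sqrt{(n+1)/(2n)}$ be the height of the regular $n$-simplex with unit
edges, and let $G$ be a $k$-rich graph with edge length $t:=2H$.

\medskip\noindent\emph{The roads.}
As $n+1\ge4$, a cyclic polytope in $\R^{n+1}$ is simplicial and any two of its
vertices span an edge \cite[Chapter~0]{Zie}. Let $X$ be the boundary of such a
polytope with at least $|V(G)|$ vertices, and draw $G$ in its 1-skeleton. Perform
a stellar subdivision of each edge that joins two non-adjacent vertices of $G$.
We obtain a triangulation $T$ of $X\cong\BS^n$ in which $G$ is an induced
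subgraph. Since $G$ has no triangles, each simplex of $T$ that meets $G$ does so
in a vertex or an edge.

Let $T'$ be the barycentric subdivision of $T$, and let $R$ be the union of the
closed stars in $T'$ of the vertices of $G$. The vertices of $R$ are the
barycentres of those simplices $\sigma$ of $T$ that meet $G$. Send the barycentre
of $\sigma$ to that of $\sigma\cap G$. Each simplex of $R$ corresponds to a chain
of simplices of $T$, so its vertices are sent to the ends of a single half-edge
of $G$. Extending affinely, we obtain a retraction $q\colon R\to G$. Being
piecewise linear on a compact polyhedron, $q$ is Lipschitz. Hence (i) holds when
$\rho$ is a large enough multiple of the Euclidean metric of $\R^{n+1}$.

\medskip\noindent\emph{The triangulation.}
Let $P$ consist of the simplices of $T'$ that contain no vertex of $G$. No
simplex of $T'$ contains two vertices of $G$, so $T'$ is obtained from $P$ by
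adding, for each $v\in V(G)$, the cone from $v$ over its link. Subdivide $P$ so
finely that
\begin{equation}\label{fine}
\rho\le d_\sigma/n\quad\text{on every simplex $\sigma$ of the subdivision.}
\end{equation}
This is possible because an affine map from a regular unit simplex of dimension
at most $n$ onto a simplex of diameter $\varepsilon$ has Lipschitz constant
$O_n(\varepsilon)$. Now cone each subdivided link from its vertex $v$. The result
is a subdivision $K$ of $T'$. Let $d$ be its simplicial metric. By
Theorem~\ref{thm esc}, it remains to check (ii) and (iii).

\medskip\noindent\emph{Condition {\rm(iii)}.}
Given an edge $uv$ of $G$, take a maximal chain
$uv=\sigma_1\subset\dots\subset\sigma_n$ of simplices of $T$ starting at $uv$.
Their barycentres span an $(n-1)$-simplex lying in the links of both $u$ and $v$.
It contains an $(n-1)$-simplex $F$ of $K$, and the cones over $F$ from $u$ and
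$v$ are simplices of $K$. Passing through the centre of $F$, we get
$d(u,v)\le2H=t$.

\medskip\noindent\emph{Condition {\rm(ii)}.}
As $\rho_\delta$ is a pseudometric, it suffices to show that
$\rho_\delta\le d_\sigma$ on each $n$-simplex $\sigma$ of $K$. If $\sigma$ lies
in $P$, this follows from \eqref{fine}. Otherwise $\sigma$ has vertices
$v,w_1,\dots,w_n$ with $v\in V(G)$, and $q$ maps $\sigma$ affinely into a
half-edge at $v$. Identify this half-edge with $[0,H]$ so that $q(v)=0$, and
write $q(w_i)=H-b_i$ with $0\le b_i\le H$. By (i) and \eqref{fine} we have
$|b_i-b_j|\le1/(8n)\le H/n$.

An affine function on the regular unit $n$-simplex with vertex values
$a_0,\dots,a_n$ has squared gradient $\frac2{n+1}\sum_{i<j}(a_i-a_j)^2$, as one
sees by placing the vertices at the points $e_i/\sqrt2$ of $\R^{n+1}$. Since
$(n+1)/2=nH^2$, the gradient of $q$ on $(\sigma,d_\sigma)$ satisfies
\begin{align*}
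nH^2\,|\nabla q|^2
&=\sum_i(H-b_i)^2+\sum_{i<j}(b_i-b_j)^2\\
&\le\sum_iH(H-b_i)+\frac Hn\sum_{i<j}(b_i+b_j)
\;=\;nH^2-\frac Hn\sum_ib_i\;\le\;nH^2.
\end{align*}
Thus $q$ is 1-Lipschitz on $\sigma$, and so $\rho_\delta\le\delta\le d_\sigma$
there.
\end{proof}

\section{Further problems}

The dimension in Theorem~\ref{thm main} cannot be lowered, since three cops win
on every game space homeomorphic to $\BS^2$ \cite{MohGam}. It is less clear how
regular the metric can be. In our example $d$ restricts to $d_R$ on $R$, so the
neighbours of a vertex of $G_k$ are at distance $t_k$ from it and at distance
$2t_k$ from each other. Hence geodesics branch, and the space is not doubling.
Our construction therefore does not decide the questions of \cite{Geo} on
Riemannian manifolds and on doubling spaces. A positive answer to the following
would settle the latter.

\begin{problem}
Is there a geodesic metric on $\BS^3$ that is bi-Lipschitz equivalent to the
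round metric and has infinite cop number?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AF}
M.~Aigner and M.~Fromme.
A game of cops and robbers.
\emph{Discrete Appl.\ Math.} 8:1--12, 1984.

\bibitem{Bing}
R.~H.~Bing.
Extending a metric.
\emph{Duke Math.\ J.} 14:511--519, 1947.

\bibitem{BN}
A.~Bonato and R.~J.~Nowakowski.
\emph{The Game of Cops and Robbers on Graphs}.
American Mathematical Society, 2011.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger.
\emph{Metric Spaces of Non-Positive Curvature}.
Springer, 1999.

\bibitem{Geo}
A.~Georgakopoulos.
Compact metric spaces with infinite cop number.
arXiv:2309.03757, 2023.

\bibitem{MohMin}
B.~Mohar.
Min-max theorem for the game of Cops and Robber on geodesic spaces.
arXiv:2112.03018, 2021.

\bibitem{MohGam}
B.~Mohar.
The game of Cops and Robber on geodesic spaces.
arXiv:2205.11633, 2022; published in \emph{Canad.\ J.\ Math.},
doi:10.4153/S0008414X24000543.

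\bibitem{Zie}
G.~M.~Ziegler.
\emph{Lectures on Polytopes}.
Springer, 1995.

\end{thebibliography}

\end{document}
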